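\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tns}{T_{\mathrm{ns}}}
\newcommand{\Tent}{T_{\mathrm{ent}}}

\begin{document}

\title[Sharp error exponents for quantized random samples]{Sharp error exponents for noise-shaping quantization of random samples of bandlimited signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joy, Krahmer, Lupoli and Ramakrishnan showed that a bounded bandlimited function can be recovered on $[-R,R]$ with error $O(Rm^{-7/16})$ from $m$ uniformly random samples quantized by noise-shaping. We find the optimal error exponent for this problem, on the cube $[-R,R]^d$ in every dimension. For $d=1$ and $m\ge CR\log 2R$, ordinary distributed noise-shaping with a linear decoder has uniform error $e^{-T}$ with high probability, where $T\asymp\min\{m/R,\sqrt{m\log(e+m/R^2)}\}$. No sign flips, sorting, partition of the samples or enlarged sampling interval are needed. We determine the leading constant in $T$ and prove that no fixed greedy noise-shaping quantizer improves it. This constant agrees with the metric entropy bound when $m\ll R^{d+1}$ and misses it by the factor $(d+1)^{1/(d+1)}$ when $m\gg R^{d+1}$. Online variants of the scheme attain the entropy exponent, in the root mean square norm, throughout the range $m\ge CR^d$.
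\end{abstract}

\section{Introduction}

A bandlimited signal is digitized by sampling it and replacing the samples with symbols from a finite alphabet. When the alphabet is small, accuracy has to come from extra samples, and one wants to know how fast the error falls as their number grows.

For samples on a grid, $\Sigma\Delta$ quantization gives polynomial decay of any order in the oversampling ratio \cite{DD}, and exponential decay when the order is tuned \cite{G,DGK}. Lower bounds are given in \cite{KW}. Chou and G\"unt\"urk introduced distributed noise-shaping, or $\beta$ quantization. They showed that it comes close to the entropy bound for Gaussian frames \cite{CG1} and for classical deterministic frames, including those of analog-to-digital conversion \cite{CG2}. Huynh and Saab \cite{HS} combined it with random sign flips to treat structured random matrices.

Less is known about random point samples. The unquantized problem was studied by Bass and Gr\"ochenig \cite{BaG}, and $\Sigma\Delta$ quantization on randomly shifted grids in \cite{PTWY}. For independent samples, the strongest result we know is that of Joy, Krahmer, Lupoli and Ramakrishnan \cite{JKLR}. They draw $m$ points uniformly from $[-\tilde R,\tilde R]$, where $\tilde R=R+3m^{1/16}$, divide them into three groups by position, and flip the signs of the samples at random. With high probability, every real $\pi$-bandlimited $f$ bounded by $1$ is then recovered with
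\begin{equation}\label{eq:old}
\|f-f^\sharp\|_{L^2[-R,R]}\le CRm^{-7/16}
\end{equation}
by $\beta$ quantization, and with $CRm^{-3/8}$ by seventh-order $\Sigma\Delta$ quantization. They leave higher dimensions and lower bounds open.

We take $m$ independent uniform points in $I=[-R,R]^d$, $R\ge1$, and an alphabet of $2L$ symbols. Let $n(T)$ be the number of singular values that are at least $e^{-T}$ for the operator restricting bandlimited functions to $L^2(I)$. Our results involve two exponents, defined for $B>0$ by
\begin{equation}\label{eq:exponents}
\Tns(B)=\sup\{T:\ Tn(T)\le B\},\qquad \int_0^{\Tent(B)}n(t)\,dt=B.
\end{equation}
Fix $\eta\in(0,1)$. We prove the following. The upper bounds hold with high probability, for all signals simultaneously, and use linear decoders.

\begin{enumerate}
\item If $m\ge CR^d\log 2R$, the $\beta$ quantizer applied to the samples in their order of arrival gives
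\[
\|f-f^\sharp\|_{L^\infty(I)}\le \exp\big(-(1-\eta)\Tns(m\log\beta)\big)
\]
(Theorem \ref{thm:beta}). The quantizer does not use the sample positions. Any $\beta<2L$ is allowed if the step size of the alphabet is large enough.
\item In the same range, every greedy noise-shaping quantizer with a fixed transfer matrix has error at least $\exp(-(1+\eta)\Tns(m\log 2L))$ with high probability, whatever the decoder (Theorem \ref{thm:lowerns}).
\item If $m\ge CR^d$, an online scheme built from $\beta$ quantizers has root mean square error at most $\exp(-(1-\eta)\Tent(m\log\beta))$ (Theorem \ref{thm:ent}). No code with $(2L)^m$ words has error below $\exp(-(1+\eta)\Tent(m\log 2L))$ (Theorem \ref{thm:lowerent}).
\end{enumerate}
We also improve the seventh-order $\Sigma\Delta$ bound to $C(R+\log m)^dm^{-11/4}$ in the uniform norm, for $m\ge C(R+\log m)^{4d}$ (Theorem \ref{thm:sd}).

The exponents are computed in Corollary \ref{cor:exp}. As an illustration, take $d=1$ and one bit per sample, so that $B=m\log2$. Then
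\[
\begin{aligned}
e^{-\Tns},\ e^{-\Tent}&=2^{-(1+o(1))\,m/(2R)}&&\text{if } R\ll m\ll R^2,\\
\sqrt2\,\Tns\sim\Tent&\sim\sqrt{(\log 2)\,m\log(m/R^2)}&&\text{if } m\gg R^2.
\end{aligned}
\]
Here $a\ll b$ means $a/b\to0$. Thus plain noise-shaping attains the entropy exponent when $R\log R\ll m\ll R^2$, and provably does not when $m\gg R^2$.

To compare with \eqref{eq:old} in its own sampling model, apply (1) with $\tilde R$ in place of $R$. For fixed $R$, the rate $m^{-7/16}$ becomes $\exp(-c\sqrt{m\log m})$, with failure probability at most $\exp(-c\sqrt{m/\log m})$. When sampling on $[-R,R]$, an $L^2$ error $\varepsilon\le1/2$ needs $O(R\log(R/\varepsilon)+\log^2(R/\varepsilon))$ samples, where \eqref{eq:old} asks for about $(R/\varepsilon)^{16/7}$.

The quantizer and the form of the decoder in (1) are those of \cite{CG1}. The main new ingredient is a frame inequality for the condensed samples (Proposition \ref{prop:frame}). It holds when the number of blocks exceeds the dimension only by a factor $1+\eta$, and this is what gives the sharp constant. Its proof combines a sample compression argument of the kind used in learning theory \cite{FW}, Kleitman's Littlewood--Offord theorem, and the Remez inequality. In (3) we repeatedly quantize a rescaled residual, an idea used for one-bit compressed sensing in \cite{BFNPW}. The lower bound in (3) is the classical volume argument of \cite{KT}; see also \cite{AB}.

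Section \ref{sec:prelim} collects notation and tools, and Section \ref{sec:pipe} describes the scheme. Sections \ref{sec:space} and \ref{sec:frame} treat the approximation space and the random frame. The upper bounds are proved in Section \ref{sec:error} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:concl} lists what remains open. Two auxiliary proofs are in the appendix.

\section{Preliminaries and notation}\label{sec:prelim}

\begin{itemize}
\item $I=[-R,R]^d$ with $R\ge1$, and $\mu$ is the uniform probability measure on $I$. Cubes are closed and axis-parallel. We put $\sinc x=\sin(\pi x)/(\pi x)$.
\item $\|f\|$ and $\|f\|_\infty$ are the $L^2$ and supremum norms on $\R^d$, and $\|f\|_{2,J}$ and $\|f\|_{\infty,J}$ are those on $J$. The root mean square norm is $\|f\|_\mu=(2R)^{-d/2}\|f\|_{2,I}$. The Euclidean norm of a vector $z$ is $|z|$.
\item $PW$ is the space of real $f\in L^2(\R^d)$ with Fourier transform supported in $[-\pi,\pi]^d$. Its elements satisfy $\|f\|_\infty\le\|f\|$. The signal class is $\cC=\{f\in PW:\|f\|_\infty\le1\}$.
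\item Constants $C,c>0$ may change from line to line. They may depend on $d$, on the fixed quantizer parameters and on $\eta$, but never on $R$, $m$, $T$ or $f$. In this section and Section \ref{sec:space} they depend only on $d$.
\item We call $T$ \emph{large} if $T\ge C_0\log 2R$, with $C_0$ sufficiently large in terms of the other constants. For large $T$, any factor $(2RT)^C$ is at most $e^{cT}$.
\end{itemize}

\begin{lemma}\label{lem:taylor}
Let $h\in PW$.
\begin{enumerate}
\item[(a)] If $S\ge1$ and $J$ is a cube of half-side at most $S$, there is a polynomial $Q$ of total degree less than $\lceil24dS\rceil$ with $\|h-Q\|_{\infty,J}\le e^{-24dS}\|h\|$.
\item[(b)] For $T\ge1$, $\|h\|_{\infty,I}\le CT^d\big(\|h\|_{2,I}+e^{-T}\|h\|\big)$.
\end{enumerate}
\end{lemma}
The proof is in the appendix.

\begin{theorem}[Brudnyi--Ganzburg \cite{BrG}]\label{thm:remez}
Let $J\subset I$ be a cube and $G\subset J$ a measurable set with $\mu(J\setminus G)\le\zeta\mu(J)$, where $\zeta\le4^{-d}$. Every polynomial $Q$ of total degree at most $D$ satisfies
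\[
\|Q\|_{\infty,J}\le\exp\big(3D\zeta^{1/(2d)}\big)\|Q\|_{\infty,G}.
\]
\end{theorem}
The constant in \cite{BrG} is the value of the $D$th Chebyshev polynomial at $(1+z)/(1-z)$, where $z=\zeta^{1/d}$. This is at most $((1+\sqrt z)/(1-\sqrt z))^D\le e^{3D\sqrt z}$.

\begin{theorem}[Kleitman \cite{Kl}]\label{thm:kleitman}
Let $v_1,\dots,v_k$ be vectors of norm greater than $a$ in a Euclidean space. With independent fair signs, $\sum_i\pm v_i$ lies in a given closed ball of radius $a$ with probability at most $2^{-k}\binom{k}{\lfloor k/2\rfloor}\le(k+1)^{-1/2}$.
\end{theorem}

\subsection{Noise-shaping quantizers}
We use the alphabet $\mathcal A_L^\delta=\{\pm(2l-1)\delta:1\le l\le L\}$. Let $H=\mathrm{Id}-\tilde H$, where $\tilde H$ is strictly lower triangular and
\begin{equation}\label{eq:stable}
\|\tilde H\|_{\infty\to\infty}+1/\delta\le2L.
\end{equation}
The \emph{greedy quantizer} with transfer matrix $H$ acts on $y\in[-1,1]^m$ by
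\begin{equation}\label{eq:greedy}
w_s=y_s+\sum_{j<s}\tilde H_{sj}u_j,\qquad q_s=\text{a point of }\mathcal A_L^\delta\text{ nearest to }w_s,\qquad u_s=w_s-q_s.
\end{equation}
By induction $|w_s|\le2L\delta$. Hence $y-q=Hu$ with $\|u\|_\infty\le\delta$; see \cite{CG1}.

Let $1<\beta\le2L-1/\delta$. The \emph{$\beta$ quantizer} with block length $\ell$ is the case $w_s=y_s+\beta u_{s-1}$, with the state reset to zero at the start of each block. Within a block the sum telescopes:
\begin{equation}\label{eq:tele}
\Big|\sum_{i=1}^\ell\beta^{-i}(y_i-q_i)\Big|=\beta^{-\ell}|u_\ell|\le\delta\beta^{-\ell}.
\end{equation}

A \emph{stable $r$th-order $\Sigma\Delta$ quantizer} is one for which $y-q=\Delta^ru$ and $\|u\|_\infty\le U$ whenever $\|y\|_\infty\le1$. Here $(\Delta u)_s=u_s-u_{s-1}$, with $u_s=0$ for $s\le0$, and $U$ is independent of $m$.

\subsection{Prolate spheroidal functions}
The space $PW$ has an orthonormal basis $\psi_1,\psi_2,\dots$ that is also orthogonal on $I$ \cite{SP}. Write $\|\psi_k\|_{2,I}=e^{-\tau_k}$, ordered so that $0<\tau_1\le\tau_2\le\cdots$. For $d>1$ the $\psi_k$ are tensor products of the one-dimensional functions, and the $\tau_k$ are the corresponding sums. Put
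\[
\cP_T=\operatorname{span}\{\psi_k:\tau_k\le T\},\qquad n(T)=\dim\cP_T,\qquad \kappa(T)=\min\{n(T),T^{d+1}\}.
\]
The quantity $\kappa(T)$ will govern the failure probabilities. By double orthogonality,
\begin{equation}\label{eq:double}
\|P\|\le e^T\|P\|_{2,I}\quad(P\in\cP_T),\qquad \|h\|_{2,I}\le e^{-T}\|h\|\quad(h\in PW,\ h\perp\cP_T).
\end{equation}
For $d=1$, Landau \cite{La} proved that $e^{-2\tau_k}\ge1/2$ for $k\le\lfloor2R\rfloor$.

\section{The sampling, quantization and reconstruction scheme}\label{sec:pipe}

Throughout, $x_1,\dots,x_m$ are independent with law $\mu$. The values $y_s=f(x_s)$ are quantized in this order, giving $q$. Cut the first $p\ell$ indices into $p$ consecutive blocks of length $\ell$, and write $x_{j,i}$ and $q_{j,i}$ for the $i$th entries of block $j$. Any remaining symbols are ignored by the decoder.

Given nonnegative weights $\nu_1,\dots,\nu_\ell$, not all zero, define
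\[
\Lambda_jf=\sum_{i=1}^\ell\nu_if(x_{j,i}),\qquad (Vq)_j=\sum_{i=1}^\ell\nu_iq_{j,i},\qquad \Lambda f=(\Lambda_jf)_{j\le p}.
\]
For $z\in\R^p$, let $\Lambda^\dagger z$ be the $P\in\cP_T$ that minimizes $|\Lambda P-z|$ (the one of least norm if there are several). The reconstruction is
\begin{equation}\label{eq:decoder}
f^\sharp=\Lambda^\dagger Vq.
\end{equation}
It is linear in $q$.

For the $\beta$ quantizer we take $\nu_i=\beta^{-i}$. By \eqref{eq:tele}, the decoder then knows each $\Lambda_jf$ to within $\delta\beta^{-\ell}$. Accuracy $e^{-T}$ therefore calls for $\ell\log\beta\approx T$ and $p\ge n(T)$, which explains the definition of $\Tns$. The next two sections show that these choices essentially suffice.

\section{The approximation space}\label{sec:space}

Functions in $\cC$ can have arbitrarily large $L^2$ norm, so \eqref{eq:double} does not apply to them directly.

\begin{lemma}\label{lem:approx}
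For $T\ge1$ and $f\in\cC$ there is $P\in\cP_T$ with $\|f-P\|_{\infty,I}\le(2RT)^Ce^{-T}$.
\end{lemma}

\begin{proof}
Put $f_s(x)=f((1-s)x)\prod_{i=1}^d\sinc(sx_i)$. For $0<s<1$ we have $f_s\in PW$ and $\|f_s\|\le s^{-d/2}$. For fixed $x\in I$, the function $s\mapsto f_s(x)$ is bounded by $1$ on $\R$ and has exponential type at most $2\pi dR$. By Bernstein's inequality, its $k$th derivative is bounded by $(2\pi dR)^k$.

Let $k=\lceil T\rceil+2$ and $a=1/(2\pi dR)$. Let $s_1,\dots,s_k$ be the zeros of the $k$th Chebyshev polynomial, transplanted to $[0,a]$. Then $s_j\ge a\sin^2(\pi/(4k))\ge a/(4k^2)$, and the associated Lagrange polynomials $l_j$ are bounded by $2$ on $[0,a]$. Set $g=\sum_jl_j(0)f_{s_j}$. The interpolation remainder at $s=0$ gives
\[
\|f-g\|_{\infty,I}\le1/k!\le e^{-T},\qquad\text{while}\qquad \|g\|\le2k(4k^2/a)^{d/2}\le(2RT)^C.
\]
Let $P$ be the orthogonal projection of $g$ onto $\cP_T$. By \eqref{eq:double} and Lemma \ref{lem:taylor}(b), $\|g-P\|_{\infty,I}\le CT^de^{-T}\|g\|$.
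\end{proof}

\begin{lemma}\label{lem:count}
Let $T\ge d$.
\begin{enumerate}
\item[(a)] $n(T)\ge R^d$, and $n(T)\asymp\big(R+T/\log(e+T/R)\big)^d$.
\item[(b)] If $T/R\to0$, then $n(T)\sim(2R)^d$.
\item[(c)] If $T/R\to\infty$, then $n(T)\sim\frac1{d!}\big(T/\log(T/R)\big)^d$ and $\int_0^Tn(t)\,dt\sim Tn(T)/(d+1)$.
\end{enumerate}
\end{lemma}
Estimates of this kind are well known; see \cite{BJK}. The appendix proves the uniform versions stated here. By (a), $n(T)\le(2RT)^C$, and $\kappa(T)\to\infty$ as $T\to\infty$, uniformly in $R$. Also, multiplying a large $T$ by a constant changes $n(T)$ and $\kappa(T)$ by bounded factors.

\begin{cor}\label{cor:exp}
Write $\Tns=\Tns(B)$ and $\Tent=\Tent(B)$.
\begin{enumerate}
\item[(a)] $\Tns\le\Tent\le2\Tns$. Replacing $B$ by $aB$ with $a\ge1$ multiplies either exponent by at most $a$.
\item[(b)] If $B\ge CR^d$, both exponents have order
\[
\min\Big\{B/R^d,\ \big(B\log^d(e+B/R^{d+1})\big)^{1/(d+1)}\Big\}.
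\]
In particular, both are large if $B\ge CR^d\log2R$ with $C$ sufficiently large.
\item[(c)] If $R^d\ll B\ll R^{d+1}$, then $\Tns\sim\Tent\sim B/(2R)^d$.
\item[(d)] If $B\gg R^{d+1}$, then
\[
\Tns\sim(d!\,B)^{\frac1{d+1}}\Big(\frac{\log(B/R^{d+1})}{d+1}\Big)^{\frac d{d+1}},\qquad \Tent\sim(d+1)^{\frac1{d+1}}\,\Tns.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Since $n$ is nondecreasing, $\int_0^Tn\le Tn(T)\le\int_0^{2T}n$. Moreover, both $Tn(T)$ and $\int_0^Tn$ remain nondecreasing after division by $T$. This gives (a). The other parts follow by inserting Lemma \ref{lem:count} into \eqref{eq:exponents}. In (d), $T^{d+1}/\log^d(T/R)$ is asymptotic to $d!\,B$ for $T=\Tns$ and to $(d+1)!\,B$ for $T=\Tent$. In both cases $\log(T/R)\sim\log(B/R^{d+1})/(d+1)$.
\end{proof}

\section{A random frame for the approximation space}\label{sec:frame}

We first show that slightly more than $n(T)$ blocks control every $P\in\cP_T$, up to an additive constant, on most of $I$. A few further blocks then determine the constant and supply point values in the exceptional set. Write $e_x$ for evaluation at $x$.

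\subsection{Two preparatory lemmas}

\begin{lemma}\label{lem:compress}
Let $Y,Y_1,\dots,Y_p$ be i.i.d.\ random vectors in a real space of dimension $v\le p$. Put $Z=\{\sum_ja_jY_j:\sum_j|a_j|\le v\}$. For $0<\theta<1$, the event
\[
\mathbb P(Y\in Z\mid Y_1,\dots,Y_p)\le\theta
\]
has probability at most $\binom pv\theta^{p-v}$.
\end{lemma}

\begin{proof}
For a set $\mathcal S$ of $v$ indices, let $Z_{\mathcal S}=\{\sum_{j\in\mathcal S}a_jY_j:|a_j|\le1\}\subset Z$. Choose from the $Y_j$ a basis of their span of maximal volume, and enlarge its index set to a set $\mathcal S$ of size $v$. By Cramer's rule, every $Y_j$ lies in $Z_{\mathcal S}$. On the event in question, there is therefore an $\mathcal S$ such that $Z_{\mathcal S}$ has mass at most $\theta$ under the law of $Y$ and contains the other $p-v$ vectors. For fixed $\mathcal S$ this has probability at most $\theta^{p-v}$, by independence. Sum over $\mathcal S$.
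\end{proof}

\begin{lemma}\label{lem:good}
Let $0<\eta\le1$, $n=n(T)\ge1$ and $p_1\ge(1+\eta/2)n$. Suppose that $t\ge1$ of the weights $\nu_i$ are at least $\nu_*>0$. With probability at least $1-e^{-(p_1-n)}$, the first $p_1$ blocks have the following property. There are $x_0\in I$ and a closed set $E\subset I$ with $\mu(I\setminus E)\le625/(\eta^2t)$ such that
\[
|P(x)-P(x_0)|\le\frac{3n}{\nu_*}\Big(\sum_{j\le p_1}|\Lambda_jP|^2\Big)^{1/2}\qquad\text{for all }x\in E,\ P\in\cP_T.
\]
\end{lemma}

\begin{proof}
The determinant $\det(\Lambda_j\psi_k)_{j,k\le n}$ is a real analytic function of the sample points. It is not identically zero: if all points of block $j$ equal $z_j$, it is $\|\nu\|_1^n\det(\psi_k(z_j))$. So $(\sum_{j\le p_1}|\Lambda_jP|^2)^{1/2}$ is almost surely a Euclidean norm on $\cP_T$. Its dual norm $\|\cdot\|_*$ satisfies $\|\Lambda_j\|_*\le1$ for $j\le p_1$.

Apply Lemma \ref{lem:compress} to $\Lambda_1,\dots,\Lambda_{p_1}$, with $v=n$ and $\theta=\eta/25$. With $k=p_1-n$ we have $p_1/k\le3/\eta$, so
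\[
\binom{p_1}n\theta^k\le(ep_1\theta/k)^k\le(3e/25)^k\le e^{-k}.
\]
Fix the first $p_1$ blocks outside this exceptional event. The functional $\Lambda'$ of a further independent block then satisfies
\begin{equation}\label{eq:small}
\mathbb P(\|\Lambda'\|_*\le n)>\theta.
\end{equation}

Let $M=3n/\nu_*$ and $\gamma=\mathbb P(\|e_z-e_{z'}\|_*>M)$, where $z,z'$ are independent with law $\mu$. Generate $\Lambda'$ by drawing independent pairs $(z_i,z_i')$ and selecting one point from each pair by a fair coin. Given the pairs, $\Lambda'$ is a fixed vector plus $\sum_i\pm\nu_i(e_{z_i}-e_{z_i'})/2$. Among the $t$ indices with $\nu_i\ge\nu_*$, let $N$ count those with $\|e_{z_i}-e_{z_i'}\|_*>M$. Then $N$ is binomial with parameters $t$ and $\gamma$, and these $N$ summands have norm greater than $n$. If $\gamma>0$, Theorem \ref{thm:kleitman} and \eqref{eq:small} give
\[
\theta<\mathbb E(N+1)^{-1/2}\le\big(\mathbb E(N+1)^{-1}\big)^{1/2}\le\big((t+1)\gamma\big)^{-1/2}.
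\]
Hence $\gamma\le1/(\theta^2t)$. By Fubini's theorem there is $x_0$ for which $E=\{x\in I:\|e_x-e_{x_0}\|_*\le M\}$ has $\mu(I\setminus E)\le\gamma$.
\end{proof}

\subsection{The frame inequality}

\begin{prop}\label{prop:frame}
Let $\beta>1$, $0<\eta\le1$ and $\nu_i=\beta^{-i}$. Suppose that $T$ is large, $p\ge(1+\eta)n(T)$ and $\ell\log\beta\ge\eta T$. With probability at least $1-e^{-c\kappa(T)}$,
\[
\|P\|_{\infty,I}\le e^{\eta T}\max_{j\le p}|\Lambda_jP|\qquad\text{for all }P\in\cP_T.
\]
\end{prop}

\begin{proof}
Write $n=n(T)$ and set
\[
p_1=\lceil(1+\tfrac\eta2)n\rceil,\quad p_2=\lceil\tfrac\eta3n\rceil,\quad t=\Big\lfloor\frac{\eta T}{4\log\beta}\Big\rfloor,\quad\gamma=\frac{625}{\eta^2t},\quad s=\Big\lfloor\frac1{4\gamma}\Big\rfloor,\quad a=10^{-5}\eta^3.
\]
Since $T$ is large, $p_1+p_2\le p$, $p_1\le2n$, $2\le2s\le t\le\ell$ and $\beta^{-s}\le e^{-aT}$. Let $P\in\cP_T$ with $\|P\|_{\infty,I}=1$, and put $b=\max_j|\Lambda_jP|$. None of the events below depends on $P$.

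\smallskip
\emph{Step 1: control on a large set.} Apply Lemma \ref{lem:good} with $\nu_*=\beta^{-t}$. Except with probability $e^{-\eta n/2}$, we obtain $x_0$ and $E$ with $\mu(I\setminus E)\le\gamma$ and
\[
|P(x)-P(x_0)|\le b_1:=3n\sqrt{2n}\,\beta^tb\qquad(x\in E).
\]
Condition on the first $p_1$ blocks, and call the next $p_2$ blocks \emph{new}. We have $\mu(E)^{2s}\ge1-2s\gamma\ge1/2$. So, except with probability $2^{-p_2}$, some new block $j$ has its first $2s$ points in $E$. For this block,
\[
\Big|\Lambda_jP-P(x_0)\sum_{i\le2s}\beta^{-i}\Big|\le\frac{b_1+\beta^{-2s}}{\beta-1}.
\]
As $b\le b_1$, it follows that
\begin{equation}\label{eq:onE}
\|P\|_{\infty,E}\le C(b_1+\beta^{-2s}).
\end{equation}

\emph{Step 2: isolated points.} Call a point $z=x_{j,i}$ of a new block \emph{isolated} if $i\le s$ and $z$ is the only one among the first $2s$ points of that block that lies outside $E$. Solve for $P(z)$ in the definition of $\Lambda_jP$. Use \eqref{eq:onE} for the other terms up to index $2s$, and $|P|\le1$ for the later terms. This gives
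\begin{equation}\label{eq:omega}
|P(z)|\le\omega:=C(\beta^sb_1+\beta^{-s})
\end{equation}
for every isolated $z$. The same bound holds on $E$. For measurable $G\subset I\setminus E$, the probability that a given new block has an isolated point in $G$ is
\begin{equation}\label{eq:hit}
s\,\mu(G)\,\mu(E)^{2s-1}\ge s\mu(G)/2.
\end{equation}
The factor $s$ comes from the $s$ possible positions in the block. It is the reason why few new blocks suffice.

\smallskip
\emph{Step 3: control on most of each local cube.} Put $\rho=\min\{R,T\}$, and cover $I$ by at most $(2R)^d$ cubes $J\subset I$ of half-side $\rho$. Let $D=\lceil24dT\rceil$ and $\zeta=(a/(150d))^{2d}$. Let $\mathcal Q$ be the space of polynomials of total degree less than $D$, and $v=\dim\mathcal Q\le CT^d$. Define
\[
E_J=\Big\{x\in J:\ |Q(x)|\le v\max_{z\in J\text{ isolated}}|Q(z)|\ \text{ for all }Q\in\mathcal Q\Big\},
\]
where an empty maximum is zero. We claim that, except with probability $\exp(-cT^{d+1})$,
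\begin{equation}\label{eq:claim}
\mu\big(J\setminus(E\cup E_J)\big)\le\zeta\mu(J)\qquad\text{for every }J\text{ in the cover}.
\end{equation}

This is automatic if $\gamma\le\zeta\mu(J)$. Otherwise $(\rho/R)^d<\gamma/\zeta\le C/T$. Since $T$ is large, this forces $\rho=T\le R$ and $T^{d+1}\le CR^d\le Cn$. In particular $p_2\ge2v$.

Fix $J$. To a new block associate the vector $Y=e_z\in\mathcal Q^*$ if the block has an isolated point $z\in J$, and $Y=0$ otherwise. These $p_2$ vectors are i.i.d.; let $Z$ be as in Lemma \ref{lem:compress}. If $x\in J$ and $e_x\in Z$, then $x\in E_J$. Suppose \eqref{eq:claim} fails for $J$. By \eqref{eq:hit}, a further independent block then has $Y\notin Z$ with probability at least $s\zeta\mu(J)/2$. Lemma \ref{lem:compress} bounds the probability of this failure by
\[
p_2^v\exp\big(-p_2s\zeta\mu(J)/4\big)\le\exp\big(CT^d\log2R-cT^{d+1}\big).
\]
Here we used $p_2\le CR^d$, $s\ge cT$ and $p_2\mu(J)\ge(\eta/3)R^d(T/R)^d$. Since $T$ is large, a union bound over $J$ proves the claim.

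\smallskip
\emph{Step 4: control everywhere.} Choose $J$ in the cover with $\|P\|_{\infty,J}=1$. By \eqref{eq:double}, $\|P\|\le e^T(2R)^{d/2}\le e^{2T}$. Lemma \ref{lem:taylor}(a) therefore gives $Q\in\mathcal Q$ with $\|P-Q\|_{\infty,J}\le e^{-T}$. By \eqref{eq:omega}, $|Q|\le v(\omega+e^{-T})$ on $J\cap(E\cup E_J)$. Since $3D\zeta^{1/(2d)}\le aT/2$, Theorem \ref{thm:remez} and \eqref{eq:claim} yield
\[
1-e^{-T}\le ve^{aT/2}\big(C\beta^sb_1+Ce^{-aT}+e^{-T}\big).
\]
For large $T$ the last two terms can be absorbed on the left. Using $\beta^{s+t}\le e^{\eta T/2}$, we obtain
\[
1\le Cvn^{3/2}e^{aT/2+\eta T/2}\,b\le e^{\eta T}b.
\]
The total failure probability is at most $e^{-\eta n/2}+2^{-p_2}+\exp(-cT^{d+1})\le e^{-c\kappa(T)}$.
\end{proof}

\section{Upper bounds for the reconstruction error}\label{sec:error}

\begin{lemma}\label{lem:error}
Let $T\ge1$, and suppose that $\|P\|_{\infty,I}\le A|\Lambda P|$ for all $P\in\cP_T$. If $f\in\cC$ and $z\in\R^p$ satisfy $\|z-\Lambda f\|_\infty\le\varepsilon$, then
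\[
\|f-\Lambda^\dagger z\|_{\infty,I}\le A\sqrt p\,\varepsilon+\big(1+A\sqrt p\,\|\nu\|_1\big)(2RT)^Ce^{-T}.
\]
\end{lemma}

\begin{proof}
Take $P$ from Lemma \ref{lem:approx}. The vector $\Lambda(\Lambda^\dagger z-P)$ is the orthogonal projection of $z-\Lambda P$ onto $\Lambda\cP_T$. Hence
\[
\|\Lambda^\dagger z-P\|_{\infty,I}\le A|z-\Lambda P|\le A\sqrt p\,\big(\varepsilon+\|\nu\|_1\|f-P\|_{\infty,I}\big).\qedhere
\]
\end{proof}

\subsection{$\Sigma\Delta$ quantization}

\begin{theorem}\label{thm:sd}
Fix a stable $\Sigma\Delta$ quantizer of order $r\ge2$, and put $S=R+\log m$. There is $C$ such that, for every integer $p$ with $CS^d\le p\le m/(CS^{2d})$, a decoder of the form \eqref{eq:decoder} satisfies
\[
\sup_{f\in\cC}\|f-f^\sharp\|_{\infty,I}\le CS^d\sqrt p\,(p/m)^{r-1}
\]
with probability at least $1-e^{-p/2}$.
\end{theorem}
The bound quoted in the introduction is the case $r=7$, $p=\lceil\sqrt m\rceil$.

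\begin{proof}
Let $k=\lfloor m/(rp)\rfloor$ and $\ell=rk$. As in \cite{HS}, let $\nu_i$ be the coefficient of $X^{i-1}$ in $k^{-r}(1+X+\dots+X^{k-1})^r$. Multiplying this polynomial by $(1-X)^r$ gives $k^{-r}(1-X^k)^r$. Summation by parts therefore yields $\|Vq-\Lambda f\|_\infty\le U(2/k)^r$. The weights sum to $1$ and are at most $1/k$, so at least $k/2$ of them are at least $1/(2rk)$.

Take $T=C_1\log m$, with $C_1$ so large that the factor $(2RT)^Ce^{-T}$ in Lemma \ref{lem:error} is at most $m^{-r}$. For a suitable $C$ in the hypothesis, $p\ge2n$, where $n=n(T)$. Apply Lemma \ref{lem:good} with $\eta=1$ and $p_1=p$. With the stated probability, $\mu(I\setminus E)\le1250/k$ and $|P-P(x_0)|\le6rkn|\Lambda P|$ on $E$.

Let $\|P\|_{\infty,I}=1$. By \eqref{eq:double} and Lemma \ref{lem:taylor}(a), $P$ is within $e^{-T}$ on $I$ of a polynomial of degree at most $D=\lceil24d(R+T)\rceil$. The upper bound on $p$ ensures $3D(1250/k)^{1/(2d)}\le1$. Theorem \ref{thm:remez} then gives
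\[
\|P-P(x_0)\|_{\infty,I}\le Ckn|\Lambda P|+4e^{-T}.
\]
Since the weights sum to $1$, we also have $|P(x_0)|\le|\Lambda_1P|+\|P-P(x_0)\|_{\infty,I}$. Thus $1\le Ckn|\Lambda P|$. Lemma \ref{lem:error} with $A=Ckn$ bounds the error by $Cn\sqrt p\,k^{1-r}$, and $n\le CS^d$.
\end{proof}

\subsection{Distributed noise-shaping quantization}

\begin{theorem}\label{thm:beta}
Let $1<\beta\le2L-1/\delta$ and $0<\eta<1$. There are $C,c>0$ with the following property. Let $R\ge1$, $m\ge CR^d\log2R$ and $T=\Tns(m\log\beta)$. Put
\[
p=\lceil(1+\eta/8)\,n(T-1)\rceil,\qquad\ell=\lfloor m/p\rfloor.
\]
Apply the $\beta$ quantizer with block length $\ell$ to $f(x_1),\dots,f(x_m)$, and define $f^\sharp$ by \eqref{eq:decoder} with $\nu_i=\beta^{-i}$ and the space $\cP_{T-1}$. Then, with probability at least $1-e^{-c\kappa(T)}$,
\[
\|f-f^\sharp\|_{\infty,I}\le e^{-(1-\eta)T}\qquad\text{for all }f\in\cC.
\]
\end{theorem}

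\begin{proof}
Let $\epsilon=\eta/8$ and $n=n(T-1)$. By Corollary \ref{cor:exp}, $T$ is large, so $p\le(1+2\epsilon)n$. By \eqref{eq:exponents}, $(T-1)n\le m\log\beta$. Hence
\[
\ell\log\beta\ge\frac{T-1}{1+2\epsilon}-\log\beta\ge(1-3\epsilon)T.
\]
Apply Proposition \ref{prop:frame} with $\epsilon$ and $T-1$. With the stated probability, the hypothesis of Lemma \ref{lem:error} holds with $A=e^{\epsilon T}$. By \eqref{eq:tele} we may take $z=Vq$ and $\varepsilon=\delta e^{-(1-3\epsilon)T}$ in that lemma. The error is at most $(2RT)^Ce^{-(1-4\epsilon)T}\le e^{-(1-\eta)T}$.
\end{proof}

\subsection{Attaining the entropy exponent}
We now let the quantizer use the sample positions. It is called \emph{online} if $q_s$ depends only on the pairs $(x_i,f(x_i))$ with $i\le s$.

\begin{theorem}\label{thm:ent}
Let $1<\beta\le2L-1/\delta$ and $0<\eta<1$. There are $C,c>0$ with the following property. Let $R\ge1$, $m\ge CR^d$ and $T=\Tent(m\log\beta)$. There are an online quantizer with values in $\mathcal A_L^\delta$ and a linear decoder such that, with probability at least $1-e^{-c\kappa(T)}$,
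\[
\|f-f^\sharp\|_\mu\le e^{-(1-\eta)T}\qquad\text{for all }f\in\cC.
\]
If $m\ge CR^d(\log2R)^{1/(d+1)}$, the same bound holds for $\|f-f^\sharp\|_{\infty,I}$.
\end{theorem}

\begin{proof}
\emph{Case 1: $m\ge C_1R^d\log2R$.} We choose $C_1$ so that $T$ is large enough for what follows. The quantizer runs in $N=\lceil8/\eta\rceil$ stages. Put $\epsilon=1/N$ and
\[
S=\frac T{(1+6\epsilon)(N+2)},\qquad a_k=e^{-kS},\qquad T_k=(k+1)S.
\]
Stage $k$, for $1\le k\le N$, uses the next $p_k=\lceil(1+\epsilon)n(T_k)\rceil$ blocks of length $\ell=\lceil(1+2\epsilon)S/\log\beta\rceil$. There are enough samples, because
\[
\sum_{k=1}^Np_k\ell\log\beta\le(1+2\epsilon)(1+3\epsilon)S\sum_{k=1}^Nn(T_k)\le(1+6\epsilon)\int_0^{(N+2)S}n\le\int_0^Tn=m\log\beta.
\]
Apply Proposition \ref{prop:frame} to each stage, with $T_k$ in place of $T$ and $\epsilon/(N+1)$ in place of $\eta$. With the stated probability, every stage satisfies the hypothesis of Lemma \ref{lem:error} on $\cP_{T_k}$ with $A=e^{\epsilon S}$. This event depends only on the sample points.

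Set $f_0=0$. In stage $k$, feed the values $(f-f_{k-1})(x_s)/a_{k-1}$ to the $\beta$ quantizer, obtaining $q^{(k)}$, and set
\[
f_k=f_{k-1}+a_{k-1}\Lambda^\dagger Vq^{(k)}\in\cP_{T_k}.
\]
Here $\Lambda$ and $\Lambda^\dagger$ refer to the blocks and the space of stage $k$. The scheme is online, and $f^\sharp=f_N$ is linear in $q$.

We show by induction that $\|f-f_k\|_{\infty,I}\le a_k$. This is clear for $k=0$. If it holds for $k-1$, the inputs of stage $k$ lie in $[-1,1]$. By \eqref{eq:tele}, the vector $z=\Lambda f_{k-1}+a_{k-1}Vq^{(k)}$ satisfies
\[
\|z-\Lambda f\|_\infty\le a_{k-1}\delta\beta^{-\ell}\le\delta a_ke^{-2\epsilon S}.
\]
Since $f_{k-1}\in\cP_{T_k}$, we have $f_k=\Lambda^\dagger z$. Lemma \ref{lem:error} gives
\[
\|f-f_k\|_{\infty,I}\le(2RT)^C\big(e^{-\epsilon S}+e^{-(1-\epsilon)S}\big)a_k\le a_k.
\]
Finally, $NS=T/((1+6\epsilon)(1+2\epsilon))\ge(1-\eta)T$.

\smallskip
\emph{Case 2: $m<C_1R^d\log2R$.} Put $\lambda=m/(2R)^d$. By choosing $C$ after $C_1$, we may assume $\lambda$ to be as large as we wish. Since $\lambda\le C_1\log2R$, we then have $R\ge\lambda^2$. By Corollary \ref{cor:exp}(c), $T\sim\lambda\log\beta$ as $\lambda\to\infty$.

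Partition $I$ into congruent cubes of half-side $\rho\in[\lambda^2,2\lambda^2]$. Let $\epsilon=\eta/4$ and $m_0=\lfloor(1-\epsilon)\lambda(2\rho)^d\rfloor$. On each cube, run a separate copy of the scheme of Theorem \ref{thm:beta}, with parameter $\epsilon$, on the first $m_0$ samples that land in it. This is an online scheme. That theorem applies because $\cC$ is translation invariant and $m_0\gg\rho^d\log2\rho$. Its exponent is asymptotic to $(1-\epsilon)T$ by Corollary \ref{cor:exp}(c), and its value of $\kappa$ is at least $c\lambda^{d+1}$.

Call a cube \emph{bad} if it receives fewer than $m_0$ points or if its frame inequality fails. Given the set of indices that land in a cube, the corresponding points are i.i.d.\ uniform in it. By Chernoff's inequality and Proposition \ref{prop:frame}, each cube is therefore bad with probability at most $\pi_0=\exp(-c\lambda^{d+1})$. The decoder returns zero on bad cubes, where the error is then at most $1$. On the other cubes the error is at most $e^{-(1-3\epsilon)T}$.

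By Markov's inequality, with probability at least $1-\pi_0^{1/2}$ the proportion of bad cubes is at most $\pi_0^{1/2}$. In that case
\[
\|f-f^\sharp\|_\mu\le e^{-(1-3\epsilon)T}+\pi_0^{1/4}\le e^{-(1-\eta)T}.
\]
Under the last hypothesis of the theorem, $R^d\pi_0\le\pi_0^{1/2}$, so with probability at least $1-\pi_0^{1/2}$ no cube is bad. Since $\kappa(T)\le C\lambda^{d+1}$, these probabilities have the required form.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The parameter $\beta=2L-1/\delta$ approaches $2L$ as $\delta$ grows. By Corollary \ref{cor:exp}(a), the next two theorems therefore match Theorems \ref{thm:ent} and \ref{thm:beta}, respectively. The first applies to every encoder and decoder, for every choice of sample points.

\begin{theorem}\label{thm:lowerent}
Let $\mathcal N\subset L^2(I)$ have at most $(2L)^m$ elements. Put $T=\Tent(m\log2L)$ and $\varepsilon=\sup_{f\in\cC}\min_{g\in\mathcal N}\|f-g\|_{2,I}$. Then $\varepsilon\ge e^{-T}$. For each $\eta>0$ there is $C$ such that, if $m\ge CR^d$, then also
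\[
(2R)^{-d/2}\varepsilon\ge e^{-(1+\eta)T}.
\]
\end{theorem}

\begin{proof}
Let $n=n(T)$. The unit ball of $\cP_T$ lies in $\cC$, and its restriction to $I$ is an ellipsoid with semiaxes $e^{-\tau_1},\dots,e^{-\tau_n}$. Project $\mathcal N$ orthogonally onto the span of this ellipsoid and compare volumes. This gives $(2L)^m\varepsilon^n\ge\exp(-\sum_{k\le n}\tau_k)$. Since $\sum_{k\le n}(T-\tau_k)=\int_0^Tn(t)\,dt=m\log2L$, we get $\varepsilon\ge e^{-T}$. The second claim follows if $m\ge C_1R^d\log2R$, since $T$ is then large.

Otherwise, as in the previous proof, $\lambda=m/(2R)^d$ and $R$ are as large as we wish, and $T\sim\lambda\log2L$. Fix a small $\epsilon>0$, let $h=1/(1-\epsilon)$, and put
\[
\varphi(x)=\prod_{i=1}^d\sinc(x_i/h)\sinc^2(\epsilon x_i/2)\in PW,\qquad K=\sup_x\sum_{j\in\mathbb Z^d}|\varphi(x-hj)|<\infty.
\]
For $A>0$, let $\mathcal J$ consist of the $j\in\mathbb Z^d$ with $hj\in[-R+A,R-A]^d$, and let $N=\#\mathcal J$. For $a\in\R^{\mathcal J}$ set $f_a=K^{-1}\sum_{j\in\mathcal J}a_j\varphi(\cdot-hj)$. Then $f_a\in\cC$ if $\|a\|_\infty\le1$, and $f_a(hj)=a_j/K$. The Plancherel--P\'olya inequality gives $\|f_a\|\ge c_\epsilon|a|$. By Cauchy--Schwarz,
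\[
\int_{\R^d\setminus I}|f_a|^2\le K^{-1}|a|^2\int_{\|x\|_\infty>A}|\varphi|.
\]
Choosing $A=A(\epsilon)$ large, we obtain $\|f_a\|_{2,I}\ge c_\epsilon|a|/2$ for all $a$.

The cube $[-1,1]^N$ is therefore covered by $(2L)^m$ sets of diameter at most $4\varepsilon/c_\epsilon$. A Euclidean unit ball in $\R^N$ has volume at most $(2\pi e/N)^{N/2}$, so
\begin{equation}\label{eq:cube}
\varepsilon\ge c_\epsilon'\sqrt N\,(2L)^{-m/N}.
\end{equation}
For large $R$ we have $N\ge(1-2\epsilon)^d(2R)^d$. Taking $\epsilon$ small and then $\lambda$ large completes the proof.
\end{proof}

\begin{theorem}\label{thm:lowerns}
Let $0<\eta<1$. There is $C=C(d,L,\delta,\eta)$ with the following property. Let $m\ge CR^d\log2R$ and $T=\Tns(m\log2L)$. Let $H$ be any deterministic transfer matrix satisfying \eqref{eq:stable}. With probability at least $1-e^{-\eta T/4}$, there are $f_0,f_1\in\cC$ whose samples give the same output under \eqref{eq:greedy} and for which
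\[
\|f_0-f_1\|_{2,I}\ge2e^{-(1+\eta)T}.
\]
On this event, every decoder has $L^2(I)$ error at least $e^{-(1+\eta)T}$ for some $f\in\cC$.
\end{theorem}

\begin{proof}
Let $n=n(T+1)$. By \eqref{eq:exponents}, $(T+1)n>m\log2L$, so $(2L)^{m/n}<e^{T+1}$ and $m\le(2RT)^C$. Also $n\le Cn(T-1)\le Cm/(T-1)\le m$, since $T$ is large.

\emph{The singular values of $H^{-1}$.} Denote them by $\sigma_1\ge\dots\ge\sigma_m$, with right singular vectors $v_1,\dots,v_m$. Let $\Pi$ be the orthogonal projection onto $W=\operatorname{span}\{v_1,\dots,v_n\}$. Any $y$ in the unit ball of $W$ lies in $[-1,1]^m$, so its quantization $q$ satisfies
\[
\sigma_n|y-\Pi q|\le|H^{-1}(y-q)|\le\delta\sqrt m.
\]
Thus $(2L)^m$ balls of radius $\delta\sqrt m/\sigma_n$ cover the unit ball of $W$. Comparing volumes,
\[
\sigma_n\le\delta\sqrt m\,(2L)^{m/n}\le\delta\sqrt m\,e^{T+1}.
\]

\emph{A perturbation with little effect on the state.} Since $\dim\cP_{T+1}=n$, there is $h\in\cP_{T+1}$ with $\|h\|_{2,I}=2e^{-(1+\eta)T}$ whose sample vector $y_h$ is orthogonal to $v_1,\dots,v_{n-1}$. By \eqref{eq:double}, $\|h\|_\infty\le\|h\|\le2e^{1-\eta T}\le1/2$. By Lemma \ref{lem:taylor}(b), $\|h\|_{\infty,I}\le CT^d\|h\|_{2,I}$. Hence
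\begin{equation}\label{eq:perturb}
\|H^{-1}y_h\|_\infty\le\sigma_n\sqrt m\,\|h\|_{\infty,I}\le CmT^de^{-\eta T}\le e^{-\eta T/2}.
\end{equation}

\emph{A signal that avoids the decision thresholds.} Let $f_0(\xi)=\frac12\prod_{i=1}^d\sinc((\xi_i+2R)/(6R))$. For $\xi\in I$ the arguments lie in $[1/6,1/2]$, where $\sinc$ and $|\sinc'|$ are bounded below. So $f_0(x_s)$ has a density bounded by a constant depending only on $d$.

Run \eqref{eq:greedy} on the samples of $f_0$. Then $w_s$ is $f_0(x_s)$ plus a function of $x_1,\dots,x_{s-1}$. The probability that some $w_s$ is within $e^{-\eta T/2}$ of one of the $2L-1$ midpoints of the alphabet is thus at most $Cme^{-\eta T/2}\le e^{-\eta T/4}$. Suppose this does not happen, and set $f_1=f_0+h\in\cC$. The relation $u=H^{-1}(y-q)$ gives
\[
w_s=(H^{-1}y)_s-\sum_{j<s}(H^{-1})_{sj}q_j.
\]
If the outputs for $f_0$ and $f_1$ agree before time $s$, their values of $w_s$ differ by $(H^{-1}y_h)_s$. By \eqref{eq:perturb}, they are rounded to the same symbol. Induction shows that the two outputs coincide.
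\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have found the leading term of the error exponent, both for fixed greedy noise-shaping quantizers and for arbitrary codes. We close with some remarks on the hypotheses and on what is not proved.

\begin{itemize}
\item By \eqref{eq:cube}, for large $R$ no code has $L^2(I)$ error at most $1$ unless $m\ge cR^d\log R$. In the norm used in \cite{JKLR}, the hypothesis on $m$ in Theorem \ref{thm:beta} is therefore necessary up to a constant. In the root mean square norm, smaller $m$ is of interest. There Theorem \ref{thm:ent} applies, but we do not know whether a quantizer that ignores the positions is enough.
\item The factor $1-\eta$ hides lower-order terms that we have not determined, and the constants are far from optimized. Reaching $\beta$ close to $2L$ requires a large step size $\delta$. The $\Sigma\Delta$ bound is not claimed to be sharp.
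\item All results assume exact arithmetic and exactly known sample points. Lemma \ref{lem:error} shows that the decoder of Theorem \ref{thm:beta} amplifies errors in the sample values by at most $e^{\eta T}$, provided the quantizer inputs stay in $[-1,1]$. We have not carried out numerical experiments.
\end{itemize}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
Let $x_0$ be the center of $J$ and $D=\lceil24dS\rceil$. For $x\in J$, the function $s\mapsto h(x_0+s(x-x_0))$ is bounded by $\|h\|$ and has exponential type at most $\pi dS$. By Bernstein's inequality, the Taylor polynomial $Q$ of degree $D-1$ at $x_0$ has error at most
\[
\frac{(\pi dS)^D}{D!}\|h\|\le\Big(\frac{e\pi dS}D\Big)^D\|h\|\le e^{-D}\|h\|,
\]
since $e^2\pi<24$. This proves (a).

For (b), apply (a) with $S=T$ to a cube $J\subset I$ of half-side $1$ on which $|h|$ attains its maximum over $I$. Expansion in tensor Legendre polynomials gives $\|Q\|_{\infty,J}\le D^d\|Q\|_{2,J}$, and (b) follows.
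\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
First let $d=1$. We claim that
\begin{equation}\label{eq:tau}
\tau_k=k\log(k/R)+O(k)\qquad(k\ge2R).
\end{equation}
If $f\in PW$ vanishes to order $k$ at $0$, Bernstein's inequality gives $\|f\|_{\infty,I}\le(\pi R)^k\|f\|/k!$. By the min--max principle, $e^{-\tau_{k+1}}\le\sqrt{2R}\,(e\pi R/k)^k$. This gives the lower bound in \eqref{eq:tau}.

For the upper bound, consider the $k$-dimensional space of functions $g=Q\sinc^k(\cdot/k)\in PW$ with $\deg Q<k$. On $I$ we have $\sinc(x/k)\ge2/\pi$. Expanding $Q$ in Legendre polynomials therefore gives
\[
M:=\|Q\|_{\infty,I}\le k(2R)^{-1/2}(\pi/2)^k\|g\|_{2,I}.
\]
For $|x|>R$, the extremal property of Chebyshev polynomials gives $|Q(x)|\le M(2|x|/R)^{k-1}$. Hence $|g(x)|\le M(2k/(\pi R))^kR/(2|x|)$ there. Integrating, we find $\|g\|\le k(k/R)^k\|g\|_{2,I}$. So $\tau_k\le k\log(k/R)+\log k$, and \eqref{eq:tau} is proved.

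Let $n_1$ denote the one-dimensional counting function. Landau's bound gives $n_1(T)\ge\lfloor2R\rfloor\ge R$ for $T\ge1$. Together with \eqref{eq:tau}, it gives $n_1(T)\asymp R+T/\log(e+T/R)$. By the tensor structure,
\begin{equation}\label{eq:tensor}
n_1(T/d)^d\le n(T)\le n_1(T)^d,
\end{equation}
which proves (a).

For (b), it is enough by \eqref{eq:tensor} to show that $n_1(T)\le(2+o(1))R$. Put $r=\lceil T+\log(3\sqrt R)\rceil$, $a=\sqrt{r/R}=o(1)$ and $h=1/(1+a)$. Following \cite{J}, apply Shannon's formula to $y\mapsto f(y)\sinc^r(a(x-y)/r)$. For $f\in PW$ this gives
\[
f(x)=\sum_{j\in\mathbb Z}f(jh)\sinc^r\big(a(x-jh)/r\big)\sinc(x/h-j).
\]
Suppose that $f\ne0$ and $f(jh)=0$ whenever $|jh|\le R+r/a$. These are at most $2R(1+a)^2+1$ linear conditions. For $x\in I$, the middle factor in each remaining term has modulus at most $e^{-r}$. We also have $\sum_j|f(jh)|^2=(1+a)\|f\|^2$ and $\sum_j\sinc^2(x/h-j)=1$. By Cauchy--Schwarz, $\|f\|_{2,I}\le2\sqrt R\,e^{-r}\|f\|<e^{-T}\|f\|$. Hence $n_1(T)\le2R(1+a)^2+1$.

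For (c), put $k_0=T/\log(T/R)$, so that $k_0/R\to\infty$. By \eqref{eq:tau} and monotonicity, the one-dimensional exponents satisfy $\tau_k/T=k/k_0+o(1)$ uniformly for $k\le2k_0$. Thus $n(T)$ is asymptotic to the number of $d$-tuples of positive integers with sum at most $k_0$, which is asymptotic to $k_0^d/d!$. In particular $n(sT)/n(T)\to s^d$ for each $s\in(0,1]$. Dominated convergence gives the formula for the integral.
\end{proof}

\end{document}
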